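\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\cL}{\check{\mathbb{L}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[An elementary proof of the surgery-extension correspondence]
{An elementary proof of the\\ surgery-extension correspondence on the 2-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Suen determined when the SYZ transform turns a Lagrangian surgery of two straight lines in a symplectic 2-torus into an extension of vector bundles on the mirror elliptic curve. We prove their theorem by writing down the extension. After passing to generating series, the first map is multiplication by a theta function and the second is evaluation at one of its zeros. The proof uses no stability, deformation theory or classification of bundles, and it does not need the rank and degree of the middle term to be coprime.
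\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry matches Lagrangian submanifolds of one Calabi-Yau manifold with coherent sheaves on another. Kontsevich \cite{HMS} formulated this as an equivalence of triangulated categories, and Strominger, Yau and Zaslow \cite{SYZ} proposed to realize it by dualizing a torus fibration. When there are no singular fibers, their proposal leads to the {\em SYZ transform} of \cite{AP, LYZ}, which assigns a holomorphic vector bundle to a Lagrangian multi-section carrying a local system.

Under this dictionary, a surgery of two Lagrangians is expected to become an extension of their mirrors \cite{Fukaya, Thomas}. The main theorem of Chan and Suen \cite[Theorem 1.1]{CS} makes this precise for the straight lines
$$\bb{L}_j:=\{(e^{2\pi ir_jx},e^{2\pi i(d_jx+c_j)}):x\in\bb{R}\}\subset T^2,\qquad j=1,2,$$
where $r_j\in\bb{Z}_{>0}$, $d_j\in\bb{Z}$ and $c_j\in\bb{R}$. Give $\bb{L}_j$ the $U(1)$-local system $\dd+2\pi i\frac{b_j}{r_j}\dd x$ with $b_j\in\bb{R}$, and let $\cL_{j,b_j}$ be its SYZ transform. The purpose of this paper is to give an elementary proof of their theorem, in the following form.

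\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $r_1d_2>r_2d_1$ and $\gcd(r_1,d_1)=\gcd(r_2,d_2)=1$. Let $K\subset\bb{L}_1\cap\bb{L}_2$ be a subset for which the graded surgery $\bb{L}_K=\bb{L}_2\sharp_K\bb{L}_1$ has connected domain. For $b\in\bb{R}$, let $\cL_{K,b}$ be the SYZ transform of $\bb{L}_K$ with the local system $\dd+2\pi i\frac{b}{r_1+r_2}\dd x$. Then an exact sequence
$$0\to\cL_{2,b_2}\to\cL_{K,b}\to\cL_{1,b_1}\to0$$
exists if and only if $b_1+b_2-b-\frac12\in\bb{Z}$.
\end{theorem}

The condition on $b$ is necessary by a comparison of determinants, and for this step we follow \cite{CS}. The difficulty is to produce the sequence. Chan and Suen assume in addition that $\gcd(r_1+r_2,d_1+d_2)=1$, so that all three bundles are stable. They obtain a surjection $\cL_{K,b}\to\cL_{1,b_1}$ from a theorem of Ballico and Russo \cite{BR} on general morphisms, deform the resulting sequence until its kernel is semistable, and identify the deformed terms by Atiyah's classification \cite{Atiyah}.

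We construct the two maps directly. The sections of the three bundles are the functions fixed by three weighted shift operators $S_2$, $S$ and $S_1$. After a normalization, the hypotheses and the condition on $b$ become
$$S_2S_1=qS_1S_2,\qquad 0<q<1,\qquad S=-S_2S_1.$$
Represent a section $f$ of $\cL_{2,b_2}$ or $\cL_{K,b}$ by the series $\sum_{m\in\bb{Z}}t^mS_1^mf$, and let $\theta(t)$ be the theta function with zero set $q^{\bb{Z}}$. The sequence is then
$$0\longrightarrow\cL_{2,b_2}\xrightarrow{\ \text{multiply by }\theta(t)\ }\cL_{K,b}\xrightarrow{\ \text{set }t=1\ }\cL_{1,b_1}\longrightarrow0.$$
It is exact in the middle because a series in the kernel vanishes on all of $q^{\bb{Z}}$ and so is divisible by $\theta$. It is exact on the right because ranks and degrees add. The number $\frac12$ in the theorem is the minus sign in $\theta(qt)=-t^{-1}\theta(t)$.

\begin{remark}
The closest earlier explicit construction is due to Kobayashi \cite{Ko}, who treats lines meeting in one point. He uses theta functions to identify the cone of a morphism between two line bundles, and passes to higher ranks by the action of $SL(2,\bb{Z})$. Chirvasitu \cite[Theorem A]{Ch} proves a more general existence theorem for exact sequences with prescribed terms on an elliptic curve, building on Atiyah's classification and on Harder--Narasimhan stratifications of spaces of morphisms. On the symplectic side, Abouzaid \cite{Ab} realizes cones in the Fukaya category of a surface by surgeries. Our proof depends on none of these results.
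\end{remark}

\begin{remark}
The ingredients of the construction are classical. Morphisms between mirrors of straight lines are written as theta series by Polishchuk and Zaslow \cite{PZ}. For the relation of bundles on an elliptic curve to difference equations and to noncommutative tori, see \cite{vdPR} and \cite{PS} respectively. The generating series is a version of the Zak transform \cite{Zak}. It serves here as an elementary substitute for a Fourier--Mukai transform \cite{Mukai} taking $\cL_{1,b_1}$ to a skyscraper sheaf, and the sequence is modeled on $0\to\cu{O}(-p)\to\cu{O}\to\cu{O}_p\to0$.
\end{remark}

Section \ref{sec:SYZ} expresses the SYZ transform through shift operators, and Section \ref{sec:surgery} proves the theorem.

\section{Semi-flat mirror symmetry for $T^2$}\label{sec:SYZ}

\subsection{The mirror curve}

We regard $T^2$ as $X=\bb{R}^2/\bb{Z}^2$, with the symplectic form $\dd y\wedge\dd x$ and the fibration $(x,y)\mapsto x$. The dual fibration is the elliptic curve
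$$\check{X}=\bb{C}/(\bb{Z}+i\bb{Z}),\qquad z=\check{y}+ix.$$
For an open set $U\subset\check{X}$, let $\til{U}$ be its preimage in the cylinder $\bb{C}/\bb{Z}$. A holomorphic map $g:\bb{C}/\bb{Z}\to GL(r,\bb{C})$ defines a vector bundle on $\check{X}$, whose sections over $U$ are the holomorphic maps $s:\til{U}\to\bb{C}^r$ with $s(z+i)=g(z)s(z)$. We call $g$ its {\em transition function}.

\subsection{The SYZ transform and shift operators}

A multi-section $\bb{L}$ of $X$ with connected domain is the image of the graph of a smooth {\em defining function} $\varphi:\bb{R}\to\bb{R}$ satisfying
$$\varphi(x+r)=\varphi(x)+d,\qquad r\in\bb{Z}_{>0},\quad d\in\bb{Z}.$$
Give its domain $\bb{R}/r\bb{Z}$ the local system $\dd+2\pi i\frac{b}{r}\dd x$, and put
$$a:=\int_0^r\varphi(x)\,\dd x,\qquad w:=a+ib.$$
We take the presentation of the transform in \cite[Section 3]{CS} as its definition.

\begin{definition}\label{def:SYZ}
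The {\em SYZ transform} $\cL_b$ is the bundle with transition function
$$g(z)=\begin{pmatrix}0&e^{-2\pi w}e^{2\pi idz}\\ I_{r-1}&0\end{pmatrix}.$$
\end{definition}

This bundle has rank $r$. Its determinant has the transition function
\begin{equation}\label{eqn:det}
\det g(z)=(-1)^{r-1}e^{-2\pi w}e^{2\pi idz},
\end{equation}
so its degree is $-d$ by the argument principle.

\begin{remark}
The degree $-d$ is the one used in the statement and proof of \cite[Theorem 3.4]{CS}. If $g$ is made to act on frames instead of coordinates, one gets the dual bundle, of degree $d$. In that convention the arrows in Theorem \ref{thm:intro} must be reversed, and the condition on $b$ is unchanged.
\end{remark}

The equation $s(z+i)=g(z)s(z)$ says that $s_k(z)=f(z+i(r-k))$ for the single function $f=s_r$, and that $f(z+ir)=e^{-2\pi w}e^{2\pi idz}f(z)$. Thus
\begin{equation}\label{eqn:sections}
\cL_b(U)=\{f\in\cu{O}(\til{U}):S_{r,d,w}f=f\},
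\end{equation}
where
$$(S_{r,d,w}f)(z):=e^{2\pi w}e^{-2\pi idz}f(z+ir).$$
These operators are invertible and $\cu{O}_{\check{X}}(U)$-linear, and substitution gives
\begin{equation}\label{eqn:product}
S_{r_2,d_2,w_2}\,S_{r_1,d_1,w_1}=S_{r_1+r_2,\;d_1+d_2,\;w_1+w_2+r_2d_1}.
\end{equation}

For $k,l\in\bb{Z}$, the function $\varphi(x+k)+l$ defines the same multi-section as $\varphi$. Passing to it has the effect
\begin{equation}\label{eqn:lift}
a\longmapsto a+kd+lr,
\end{equation}
and $f(z)\mapsto e^{2\pi ilz}f(z+ik)$ is an isomorphism between the corresponding bundles.

\section{The surgery-extension correspondence}\label{sec:surgery}

Let $\bb{L}_1,\bb{L}_2$ be the lines of the introduction, with defining functions $\varphi_j(x)=d_jx/r_j+c_j$, and assume $r_1d_2>r_2d_1$. From now on,
$$r:=r_1+r_2,\qquad d:=d_1+d_2.$$

We recall the graded surgery along $K\subset\bb{L}_1\cap\bb{L}_2$. Travel along the two lines in the direction of increasing $x$, changing lines at each point of $K$. This gives a broken curve which covers each of $\bb{L}_1,\bb{L}_2$ once and has two corners at every $p\in K$. The multi-section $\bb{L}_K=\bb{L}_2\sharp_K\bb{L}_1$ is obtained by rounding off these corners with small arcs transverse to the fibers. As in \cite{CS}, the surgery is symmetric: the two arcs at $p$ are exchanged by the point reflection in $p$.

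Suppose that the domain of $\bb{L}_K$ is connected. Then the broken curve is defined by a continuous piecewise linear function $\psi$ with $\psi(x+r)=\psi(x)+d$, and $\bb{L}_K$ has a defining function $\varphi$ equal to $\psi$ away from the corners. Given $b_1,b_2,b\in\bb{R}$, we write $w_j=a_j+ib_j$ and $w=a+ib$ for the parameters of $\bb{L}_j$ and $\bb{L}_K$, and set
$$S_j:=S_{r_j,d_j,w_j},\qquad S:=S_{r,d,w}.$$

We begin with the determinant obstruction of \cite[Proposition 3.3]{CS}.

\begin{proposition}\label{prop:det}
If $\det\cL_{K,b}\cong\det\cL_{1,b_1}\otimes\det\cL_{2,b_2}$, then $b_1+b_2-b-\frac12\in\bb{Z}$.
\end{proposition}
\begin{proof}
By \eqref{eqn:det}, an isomorphism gives a nonzero holomorphic function $u$ on $\bb{C}/\bb{Z}$ with $u(z+i)=\lambda u(z)$, where $\lambda=-e^{2\pi(w_1+w_2-w)}$. Write $u=\sum_ku_ke^{2\pi ikz}$ and choose $k$ with $u_k\neq0$. Then $\lambda=e^{-2\pi k}>0$, so $e^{2\pi i(b_1+b_2-b)}=-1$.
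\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $r_1d_2>r_2d_1$, that $\gcd(r_1,d_1)=\gcd(r_2,d_2)=1$, and that $\bb{L}_K$ has connected domain. Then an exact sequence of holomorphic vector bundles
$$0\to\cL_{2,b_2}\to\cL_{K,b}\to\cL_{1,b_1}\to0$$
exists if and only if $b_1+b_2-b-\frac12\in\bb{Z}$.
\end{theorem}

For the proof we describe the first two bundles by generating series. Put
$$q:=e^{-2\pi(r_1d_2-r_2d_1)}\in(0,1).$$
Since $r_1d-rd_1=r_1d_2-r_2d_1$, formula \eqref{eqn:product} gives
\begin{equation}\label{eqn:commute}
S_2S_1=qS_1S_2,\qquad SS_1=qS_1S.
\end{equation}
We let the operators act on functions $F(z,t)$ through the variable $z$, and define
$$\cu{H}(U):=\{F\in\cu{O}(\til{U}\times\bb{C}^\times):S_1F=t^{-1}F\}.$$

\begin{lemma}\label{lem:series}
The map $f\mapsto\sum_{m\in\bb{Z}}t^mS_1^mf$ gives isomorphisms
\begin{align*}
\cL_{2,b_2}(U)&\cong\{F\in\cu{H}(U):(S_2F)(z,t)=F(z,qt)\},\\
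\cL_{K,b}(U)&\cong\{G\in\cu{H}(U):(SG)(z,t)=G(z,qt)\},
\end{align*}
which are $\cu{O}_{\check{X}}(U)$-linear and compatible with restriction.
\end{lemma}
\begin{proof}
Let $(P,n)$ stand for $(S_2,r_2)$ or $(S,r)$. Expand a holomorphic function on $\til{U}\times\bb{C}^\times$ in a Laurent series $F=\sum_mf_m(z)t^m$. It lies in $\cu{H}(U)$ exactly when $f_m=S_1^mf_0$ for all $m$. The further equation $(PF)(z,t)=F(z,qt)$ says that $Pf_m=q^mf_m$ for all $m$, and by \eqref{eqn:commute} this is equivalent to $Pf_0=f_0$.

In view of \eqref{eqn:sections}, it remains to show that the series converges whenever $Pf_0=f_0$ and $f_m=S_1^mf_0$. The operators $S_1^n$ and $P^{r_1}$ both shift the argument by $inr_1$. Hence $S_1^n=hP^{r_1}$ for a nowhere vanishing holomorphic function $h(z)$, and
$$f_{m+n}=q^{r_1m}hf_m\qquad(m\in\bb{Z}).$$
The factor $q^{r_1m}$ tends to $0$ as $m\to+\infty$ and to $\infty$ as $m\to-\infty$. By the ratio test in each residue class modulo $n$, both tails of the series converge uniformly on compact subsets of $\til{U}\times\bb{C}^\times$.
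\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity follows from Proposition \ref{prop:det}. Assume now that $b_1+b_2-b-\frac12\in\bb{Z}$. Lemma \ref{lem:area} below shows that $a-a_1-a_2\in\bb{Z}$. Since $\gcd(r_1,d_1)=1$, we can change $a_1$ by any integer using \eqref{eqn:lift}, so we may assume $a=a_1+a_2+r_2d_1$. Then \eqref{eqn:product} gives
$$S=-S_2S_1.$$
In particular, $S$ acts on $\cu{H}(U)$ as $-t^{-1}S_2$.

The product
$$\theta(t):=\prod_{k\geq0}(1-q^kt)(1-q^{k+1}t^{-1})$$
is holomorphic on $\bb{C}^\times$. Its zeros are the points of $q^{\bb{Z}}$, all simple, and
$$\theta(qt)=\frac{1-t^{-1}}{1-t}\,\theta(t)=-t^{-1}\theta(t).$$
So for $F\in\cu{H}(U)$, the function $G=\theta F\in\cu{H}(U)$ satisfies
$$(SG)(z,t)-G(z,qt)=-t^{-1}\theta(t)\big((S_2F)(z,t)-F(z,qt)\big).$$
With the identifications of Lemma \ref{lem:series}, this shows that
\begin{equation}\label{eqn:iff}
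F\in\cL_{2,b_2}(U)\iff\theta F\in\cL_{K,b}(U).
\end{equation}
Moreover, for any $G\in\cu{H}(U)$ the function $G(\cdot,1)$ is fixed by $S_1$, so it is a section of $\cL_{1,b_1}$. We have therefore defined maps of $\cu{O}_{\check{X}}$-modules
\begin{equation}\label{eqn:sequence}
0\longrightarrow\cL_{2,b_2}\xrightarrow{\ F\mapsto\theta F\ }\cL_{K,b}\xrightarrow{\ G\mapsto G(\cdot,1)\ }\cL_{1,b_1}.
\end{equation}

Multiplication by $\theta$ is injective, and the composite is zero because $\theta(1)=0$. Suppose that $G\in\cL_{K,b}(U)$ and $G(\cdot,1)=0$. Then
$$G(\cdot,q^k)=S^kG(\cdot,1)=0\qquad\text{for all }k\in\bb{Z}.$$
Hence $F:=G/\theta$ is holomorphic on $\til{U}\times\bb{C}^\times$. It lies in $\cu{H}(U)$ because $G$ does, and so in $\cL_{2,b_2}(U)$ by \eqref{eqn:iff}. Thus \eqref{eqn:sequence} is exact.

It follows that the cokernel of the last map is a coherent sheaf of rank $r_1-r+r_2=0$ and degree $-d_1+d-d_2=0$. The degree of a sheaf of rank $0$ is its length, so the cokernel vanishes.
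\end{proof}

It remains to prove the congruence used in the normalization. It is \cite[Lemma 3.7]{CS}, which is obtained there by dissecting a plane region. We sum over the fibers instead.

\begin{lemma}\label{lem:area}
We have $a-a_1-a_2\in\bb{Z}$.
\end{lemma}
\begin{proof}
By symmetry, the two arcs at a point of $K$ make opposite contributions to the integral of the $r$-periodic function $\varphi-\psi$ over a period. Hence $a=\int_0^r\psi(x)\,\dd x$, and $a-a_1-a_2=\int_0^1N(x)\,\dd x$, where
$$N(x):=\sum_{k=0}^{r-1}\psi(x+k)-\sum_{k=0}^{r_1-1}\varphi_1(x+k)-\sum_{k=0}^{r_2-1}\varphi_2(x+k).$$
Modulo $\bb{Z}$, the terms of the first sum are the points of the broken curve over $x$, counted with multiplicity. These are the points of $\bb{L}_1$ and of $\bb{L}_2$ over $x$, which are the terms of the other two sums. So $N$ takes integer values, and being continuous it is a constant integer.
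\end{proof}

\begin{remark}
By the Jacobi triple product, $\theta(t)$ is a nonzero constant multiple of $\sum_k(-1)^kq^{k(k-1)/2}t^k$. Up to this constant, the two maps of \eqref{eqn:sequence} are therefore given in the description \eqref{eqn:sections} by
$$f\longmapsto\sum_{k\in\bb{Z}}(-1)^kq^{k(k-1)/2}S_1^{-k}f\qquad\text{and}\qquad f\longmapsto\sum_{m\in\bb{Z}}S_1^mf.$$
\end{remark}

\begin{remark}
A surgery at a single point always has connected domain. For instance, Theorem \ref{thm:main} applies to such a surgery when $(r_1,d_1)=(1,0)$ and $(r_2,d_2)=(1,2)$. Here $\gcd(r,d)=2$, so this case lies outside \cite[Theorem 1.1]{CS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abouzaid, \emph{On the Fukaya categories of higher genus surfaces}, Adv. Math. \textbf{217} (2008), 1192--1235.

\bibitem{AP} D. Arinkin and A. Polishchuk, \emph{Fukaya category and Fourier transform}, Winter School on Mirror Symmetry, Vector Bundles and Lagrangian Submanifolds, AMS/IP Stud. Adv. Math., vol. 23, Amer. Math. Soc., 2001, pp. 261--274.

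\bibitem{Atiyah} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BR} E. Ballico and B. Russo, \emph{Exact sequence of semistable vector bundles on algebraic curves}, arXiv:math/9808102.

\bibitem{CS} K. Chan and Y.-H. Suen, \emph{SYZ transforms for immersed Lagrangian multi-sections}, arXiv:1712.02586.

\bibitem{Ch} A. Chirvasitu, \emph{Bundle-extension inverse problems over elliptic curves}, arXiv:2407.07344.

\bibitem{Fukaya} K. Fukaya, \emph{Mirror symmetry of abelian varieties and multi-theta functions}, J. Algebraic Geom. \textbf{11} (2002), 393--512.

\bibitem{Ko} K. Kobayashi, \emph{On exact triangles consisting of stable vector bundles on tori}, arXiv:1610.02821.

\bibitem{HMS} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, pp. 120--139.

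\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, \emph{From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. \textbf{4} (2000), 1319--1341.

\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{PS} A. Polishchuk and A. Schwarz, \emph{Categories of holomorphic vector bundles on noncommutative two-tori}, arXiv:math/0211262.

\bibitem{PZ} A. Polishchuk and E. Zaslow, \emph{Categorical mirror symmetry: the elliptic curve}, Adv. Theor. Math. Phys. \textbf{2} (1998), 443--470.

\bibitem{vdPR} M. van der Put and M. Reversat, \emph{Galois theory of $q$-difference equations}, arXiv:math/0507098.

\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry is $T$-duality}, Nuclear Phys. B \textbf{479} (1996), 243--259.

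\bibitem{Thomas} R. P. Thomas, \emph{Moment maps, monodromy and mirror manifolds}, Symplectic Geometry and Mirror Symmetry (Seoul, 2000), World Scientific, 2001, pp. 467--498.

\bibitem{Zak} J. Zak, \emph{Finite translations in solid-state physics}, Phys. Rev. Lett. \textbf{19} (1967), 1385--1387.

\end{thebibliography}

\end{document}
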